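\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Lpl}{\mathcal{L}^+}
\newcommand{\Lmin}{\mathcal{L}^-}
\newcommand{\Lpm}{\mathcal{L}^\pm}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\begin{center}
{\bf\Large A short proof of the boundary weak Harnack inequality and the boundary quantitative strong maximum principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small\noindent{\bf Abstract}. We give a single short proof of Sirakov's two boundary estimates for supersolutions of uniformly elliptic equations in non-divergence form with unbounded coefficients. Both follow by comparison from a lower bound for the potential of a measurable set. This bound comes from the area formula and a radial barrier, without the ink spots lemma or any induction on the measure of sets.}

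\section{Introduction and Main Results}

This note concerns lower bounds, up to the boundary, for nonnegative $L^p$-viscosity supersolutions of $\Lmin[u]\le f$. Here
$$
\Lpm[u]:=\mathcal{M}^\pm(D^2u)\pm b(x)|Du|,
$$
and the Pucci operators $\mathcal{M}^+(X)$, $\mathcal{M}^-(X)$ are the supremum and the infimum of $\mathrm{tr}(aX)$ over symmetric matrices $\lambda I\le a\le\Lambda I$, with $0<\lambda\le\Lambda$.

Two classical interior estimates bound such a function from below. The weak Harnack inequality of Krylov and Safonov does so in terms of $\int u^\ep$, and Krylov's quantitative strong maximum principle does so in terms of $\int (f^-)^\ep$; see \cite{Kr}. Sirakov \cite{S} extended both to the boundary, obtaining two quantitative forms of the Hopf lemma. Our purpose is to simplify the proof of his theorems.

We keep the hypotheses of \cite{S}. Let $n\ge2$, $n<q<\infty$ and $p_0<p\le q$, where $p_0=p_0(n,\lambda,\Lambda)\in[n/2,n)$ is the threshold exponent in the ABP estimate. Fix $d_0>0$. For a bounded $C^{1,1}$-domain $\Omega\subset\rn$ write $d(x)=\dist(x,\partial\Omega)$ and
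$$
\|f\|_{L'(\Omega)}=\|f\|_{L^p(\Omega)}+\|f\|_{L^q(\Omega\cap\{d<d_0\})}.
$$
For the half-ball $B_R^+=B_R\cap\{x_n>0\}$, the space $L'(B_R^+)$ is defined in the same way, with $x_n$ in place of $d$. The coefficient $b$ is always nonnegative and in $L^q$, and $f=f^+-f^-$.

\begin{thm}[boundary quantitative strong maximum principle]\label{bqsmp}
Let $f\in L'(B_2^+)$, and let $u\ge0$ satisfy $\Lmin[u]\le f$ in $B_2^+$ in the viscosity sense. Then
$$
\inf_{B_1^+}\frac{u}{x_n}\ge c\left(\int_{B_{3/2}^+}(f^-)^\ep\right)^{1/\ep}-C\|f^+\|_{L'(B_2^+)}.
$$
Here $\ep>0$ depends only on $n$ and $\Lambda/\lambda$, and $c,C>0$ depend only on $n$, $\lambda$, $\Lambda$, $p$, $q$, $d_0$ and $\|b\|_{L^q}$.
\end{thm}

\begin{thm}[boundary weak Harnack inequality]\label{bwhi}
Under the same hypotheses, and with constants of the same kind,
$$
\inf_{B_1^+}\frac{u}{x_n}\ge c\left(\int_{B_{3/2}^+}\Big(\frac{u}{x_n}\Big)^\ep\right)^{1/\ep}-C\|f^+\|_{L'(B_2^+)}.
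$$
\end{thm}

The proof also gives the global versions, \cite[Corollary 3.1 and Theorem 4.1, part 2]{S}, with no flattening of the boundary.

\begin{thm}[global estimates]\label{glob}
Let $\Omega$ be a bounded $C^{1,1}$-domain, let $f\in L'(\Omega)$, and let $u\ge0$ satisfy $\Lmin[u]\le f$ in $\Omega$ in the viscosity sense. Then, with $c,C$ now depending also on $\Omega$,
$$
\inf_{\Omega}\frac{u}{d}\ge c\left(\int_{\Omega}\max\Big\{\frac ud,\,f^-\Big\}^\ep\right)^{1/\ep}-C\|f^+\|_{L'(\Omega)}.
$$
\end{thm}

The only earlier proof we know of in this generality is that of \cite{S}. It consists of two separate inductions on the measure of sets, each driven by the ink spots lemma. The first needs a comparison lemma of Krylov and a compactness argument, which in turn uses both interior estimates and the boundary Harnack inequality for solutions. The second needs a boundary growth lemma and a case analysis of cubes. Braga, Moreira and Wang \cite{BMW} gave a simpler proof of a weaker form of Theorem \ref{bwhi}, with an interior integral of $u$ on the right, taking the interior weak Harnack inequality as known. For operators in divergence form see \cite{RSS}, \cite{SS}.

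We work instead with one auxiliary function, the solution $w_A$ of $\Lmin[w_A]=-\chi_A$ which vanishes on $\partial\Omega$. There are three steps.
\begin{enumerate}
\item If $A$ is the set where $u/d>t$ or $f^->t$, then $u\ge ct\,w_A$, up to an error due to $f^+$ (Lemma \ref{comp}). This treats both theorems at once.
\item The area formula bounds $\max w_A$ from below by a power of $|A|$ (Lemma \ref{area}).
\item A radial barrier bounds $\inf w_A/d$ from below by a power of $\max w_A$ (Lemma \ref{hopf}).
\end{enumerate}
The only elliptic estimates we quote are the ABP inequality and the $W^{2,q}$-solvability of the Dirichlet problem, both of which are also preliminaries in \cite{S}. The latter rests on the standard regularity theory, so we do not claim an independent proof of the Krylov--Safonov theorem. It serves only to produce auxiliary functions and to bound their gradients from above. No Harnack inequality, growth lemma or Hopf lemma is assumed.

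The ideas behind these steps have earlier sources. Deducing a growth estimate from a bound on potentials goes back to Krylov and Safonov \cite{KrS}; see also \cite{KK} for the link between quantitative Hopf lemmas and weak Harnack inequalities. Interior bounds for potentials by a power of $|A|$ are in \cite{Kr} and \cite{Ev}. In the second step we prove a form of Lin's $W^{2,\ep}$-estimate \cite{Lin} with the sliding paraboloids of Cabr\'e \cite{Cab} and Savin \cite{Sav}. The closest work is that of Mooney \cite{M}, who removed the covering argument from this estimate and from the interior weak Harnack inequality, using envelopes of paraboloids and an induction on their opening. Nascimento and Teixeira \cite{NT} obtained sharp exponents by integrating the Jacobian over a continuum of openings. Our version of these arguments needs neither envelopes nor a comparison of successive contact sets: we use the sublevel sets of a pointwise quantity and apply Fubini's theorem once. The third step is Hopf's argument along a chain of balls, with a perturbed barrier in the spirit of \cite{BMW}.

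\section{Preliminaries}

Viscosity inequalities are meant in the $L^p$-sense of \cite{CCKS}. A continuous function $u$ satisfies $\Lpm[u]\le f$ if $\mathrm{ess}\liminf_{x\to x_0}(\Lpm[\phi]-f)\le0$ whenever $\phi\in W^{2,p}_{\rm loc}$ and $u-\phi$ has a local minimum at $x_0$. The inequality $\Lpm[u]\ge f$ is defined symmetrically. A $W^{2,q}$-function which satisfies one of these inequalities a.e.\ also satisfies it in the viscosity sense \cite[Theorem 3.1]{KS2}.

We quote three results. In the first two, $C$ depends on $n,\lambda,\Lambda,p,q$ and an upper bound for $\|b\|_{L^q}$, and on the domain as indicated.

\begin{thm}[ABP inequality, \cite{KS0}]\label{abp}
Let $U$ be a bounded open set and $0\le g\in L^p(U)$. If $z\in C(\overline U)$ satisfies $\Lpl[z]\ge-g$ in $U$ in the viscosity sense and $z\le0$ on $\partial U$, then $z\le C\|g\|_{L^p(U)}$. The constant depends on $U$ only through an upper bound for its diameter.
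\end{thm}

\begin{thm}[{\cite[Proposition 2.4]{KS1}}]\label{exist}
Let $\Omega$ be a bounded $C^{1,1}$-domain and $g\in L^q(\Omega)$. For either sign, there is $v\in W^{2,q}(\Omega)$ with $\Lpm[v]=g$ a.e., $v=0$ on $\partial\Omega$, and $\|v\|_{W^{2,q}}\le C\|g\|_{L^q}$, where $C$ depends also on $\Omega$. In particular, by Sobolev embedding, $v\in C^1(\overline\Omega)$ and
$$
|Dv|\le C\|g\|_{L^q},\qquad |v|\le C\|g\|_{L^q}\,d .
$$
\end{thm}

\begin{thm}[area formula, \cite{MM} and {\cite[Section 6.2]{EG}}]\label{af}
A continuous map $\Phi\in W^{1,q}(\Omega;\rn)$, $q>n$, is differentiable a.e., and $|\Phi(E)|\le\int_E|\det D\Phi|$ for every measurable $E\subset\Omega$.
\end{thm}

The operator $\Lpl$ is subadditive, $\Lmin$ is superadditive, and $\Lpl[v]=-\Lmin[-v]$. Hence, with the same sign in both hypotheses,
\begin{equation}\label{diff}
\Lpm[v_1]\ge g_1,\quad \Lpm[v_2]\le g_2\qquad\Longrightarrow\qquad \Lpl[v_1-v_2]\ge g_1-g_2 .
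\end{equation}
This holds in the viscosity sense when one of the two functions is in $W^{2,q}$ and satisfies its inequality a.e., because that function can be absorbed into the test function. For such a pair, \eqref{diff} with $g_1=g_2$ and Theorem \ref{abp} give the comparison principle in every bounded open set.

We also use the standard geometry of a bounded $C^{1,1}$-domain $\Omega$. First, $|\Omega\cap\{d\le s\}|\le Cs$ for all $s>0$. Second, if $\rho>0$ is small, then $d$ is $C^{1,1}$ on $\overline\Omega\cap\{d\le2\rho\}$, and each point of $\Omega$ with $d<\rho$ is joined to
$$
S:=\{x\in\Omega: d(x)\ge\rho\}
$$
by a normal segment along which $d$ increases at unit speed. These segments retract $\Omega$ onto $S$, so $S$ is connected. We fix such a $\rho\le d_0$, subject to one more smallness condition in the proof of Lemma \ref{hopf}.

From now on $k:=n\Lambda/\lambda$, and $c,C$ denote positive constants depending only on $n,\lambda,\Lambda,p,q,d_0,\|b\|_{L^q}$ and $\Omega$.

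\section{Proof of Theorems \ref{bqsmp}--\ref{glob}}

Let $\Omega$ be a bounded $C^{1,1}$-domain. For a measurable set $A\subset\Omega$, let $w_A\in W^{2,q}(\Omega)$ solve
$$
\Lmin[w_A]=-\chi_A\ \mbox{ in }\Omega,\qquad w_A=0\ \mbox{ on }\partial\Omega .
$$
By comparison and Theorem \ref{exist}, there is a constant $K\ge1$, independent of $A$, such that
\begin{equation}\label{lip}
0\le w_A\le Kd,\qquad |Dw_A|\le K .
\end{equation}
All three theorems reduce to the following lower bound, which is proved in the next section.

\begin{thm}\label{pot}
There is $N=N(n,\Lambda/\lambda)>0$ such that $w_A\ge c|A|^N d$ in $\Omega$, for every measurable $A\subset\Omega$.
\end{thm}

We treat the local and global statements together, by means of a function $\delta$ and a set $V\subset\Omega$.
\begin{itemize}
\item For Theorem \ref{glob}, put $\delta=d$ and $V=\Omega$.
\item For Theorems \ref{bqsmp} and \ref{bwhi}, fix a smooth domain $\Omega$ with $B_{3/2}^+\subset\Omega\subset B_2^+$, and put $\delta=x_n$ and $V=B_1^+$. Note that $d\ge\min\{x_n,1/2\}$ in $V$.
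\end{itemize}
In both cases
\begin{equation}\label{dd}
d\le\delta\ \mbox{ in }\Omega,\qquad \delta\le2d\ \mbox{ in }V .
\end{equation}
Set $G=\Omega\cap\{\delta<\rho\}$ and $F=\|f^+\|_{L^p(\Omega)}+\|f^+\|_{L^q(G)}$. Since $\rho\le d_0$, the number $F$ is at most the $L'$-norm of $f^+$ in the relevant theorem. Finally, let
$$
g=\max\{u/d,\,f^-\},\qquad A_t=\{x\in\Omega: g(x)>t\}.
$$

\begin{lem}\label{comp}
For every $t>0$ we have $\ (t/K)\,w_{A_t}\le u+CF\delta\ $ in $\Omega$.
\end{lem}

\begin{proof}
Put $W=(t/K)w_{A_t}$, $z=W-u$ and $U=\{x\in\Omega:z(x)>0\}$. In $U$ we have $u<W\le td$, by \eqref{lip}. Hence $f^->t$ on $A_t\cap U$, and so $\Lmin[W]=-(t/K)\chi_{A_t}\ge-f^-$ a.e.\ in $U$. By \eqref{diff},
$$
\Lpl[z]\ge -f^--f=-f^+\quad\mbox{in }U .
$$
Since $0<z\le td$ in $U$, the function $z|_U$ extends continuously by zero to all of $\partial U$. Theorem \ref{abp} gives $z\le H:=CF$.

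We gain the factor $\delta$ from an upper barrier, as in the usual proof of the boundary Lipschitz bound (cf.\ \cite[Section 2]{S}). The function $\eta=1-((1-\delta/\rho)^+)^2$ belongs to $C^{1,1}(\overline\Omega)$, equals $1$ in $\Omega\setminus G$, and satisfies $0\le\eta\le2\delta/\rho$. Let $\zeta\in W^{2,q}(\Omega)$ solve
$$
\Lpl[\zeta]=-f^+\chi_G-H\,|\Lpl[\eta]|\ \mbox{ in }\Omega,\qquad\zeta=0\ \mbox{ on }\partial\Omega .
$$
By comparison and Theorem \ref{exist}, $0\le\zeta\le CFd$. Thus $Z=H\eta+\zeta$ satisfies $0\le Z\le CF\delta$ in $\Omega$, and $\Lpl[Z]\le-f^+$ in $G$. Outside $U$ we have $z\le0\le Z$, and in $U\setminus G$ we have $z\le H\le Z$. In particular $z\le Z$ on $\partial(U\cap G)$, so by comparison $z\le Z$ in $U\cap G$ as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{bqsmp}--\ref{glob}]
Theorem \ref{pot} and Lemma \ref{comp} give $ct|A_t|^Nd\le u+CF\delta$. Divide by $\delta$, take the infimum over $V$ and use \eqref{dd} to get
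$$
t\,|A_t|^N\le Cm\quad\mbox{for all }t>0,\qquad\mbox{where }\ m:=\inf_V\frac u\delta+F .
$$
If $m=0$ then $g=0$ a.e. Otherwise, with $\ep=1/(2N)$,
$$
\int_\Omega g^\ep=\ep\int_0^\infty t^{\ep-1}|A_t|\,dt
\le|\Omega|\,m^\ep+Cm^{2\ep}\int_m^\infty t^{-\ep-1}\,dt\le Cm^\ep .
$$
Since $g\ge f^-$ and $g\ge u/\delta$, the three theorems follow.
\end{proof}

\section{Proof of Theorem \ref{pot}}

We may assume $|A|>0$. Write $w=w_A$ and $M=\max_{\overline\Omega}w$, so that $0<M\le C$. Theorem \ref{pot}, with $N=\beta/\sigma$, is the combination of the next two lemmas.

\begin{lem}\label{area}
There is $\sigma=\sigma(n,\Lambda/\lambda)>0$ such that $|A|\le CM^\sigma$.
\end{lem}

\begin{proof}
Let $v=w/M$, so that $0\le v\le1$. By Theorem \ref{af}, $Dv$ is differentiable outside a null set $E_0$. Let $e_1\le\dots\le e_n$ be the eigenvalues of $D^2v$, and set
$$
\Theta=\max\big\{1,\ -e_1,\ \tfrac12|Dv|^2\big\}\in L^1(\Omega).
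$$
The equation for $w$ says that, almost everywhere,
\begin{equation}\label{eq}
\lambda\sum_i e_i^++\frac{\chi_A}{M}=\Lambda\sum_i e_i^-+b|Dv|\le n\Lambda\Theta+b\sqrt{2\Theta}.
\end{equation}

Fix $t\ge1$, and let $\Phi(x)=x+Dv(x)/t$ and $E_t=\{\Theta\le t\}$. We claim that
\begin{equation}\label{onto}
\{y\in\Omega: d(y)>\sqrt{2/t}\,\}\subset\Phi(E_t\cup E_0).
\end{equation}
Given such a $y$, let $x$ minimize $v(x)+\frac t2|x-y|^2$ over $\overline\Omega$. Then $\frac t2|x-y|^2\le v(y)-v(x)\le1$, so $x$ is an interior point. Therefore $Dv(x)=t(y-x)$, which gives $\Phi(x)=y$ and $\frac12|Dv(x)|^2\le t$. Moreover $D^2v(x)\ge-tI$ unless $x\in E_0$. This proves \eqref{onto}.

By \eqref{eq}, a.e.\ on $E_t$ the eigenvalues of $D\Phi$ satisfy
$$
0\le1+\frac{e_i}t\le1+k\,\frac{\Theta}{t}+\frac{\sqrt2}{\lambda}\,\frac{b}{\sqrt t}.
$$
We have $(1+r+s)^n\le1+C(n)(r+r^n+s+s^n)$ for $r,s\ge0$. Since $\Theta/t\le1$ on $E_t$ and $t\ge1$, it follows that
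$$
|\det D\Phi|\le1+C_1\frac\Theta t+C\,\frac{b+b^n}{\sqrt t}\quad\mbox{a.e.\ on }E_t,
$$
with $C_1=C_1(n,k)\ge1$. Now \eqref{onto}, Theorem \ref{af} and $b\in L^n(\Omega)$ yield
$$
|\Omega|-\frac C{\sqrt t}\le\int_{E_t}|\det D\Phi|\le|E_t|+\frac{C_1}t\int_{E_t}\Theta+\frac C{\sqrt t}.
$$
The coefficient of $|E_t|$ is exactly one, so we can subtract this term and obtain
\begin{equation}\label{key}
|\{\Theta>t\}|\le\frac{C_1}{t}\int_{\{\Theta\le t\}}\Theta+\frac{C}{\sqrt t}\qquad\mbox{for all }t\ge1 .
\end{equation}

Let $\sigma=1/(4C_1)\le1/4$. Multiply \eqref{key} by $t^{\sigma-1}$ and integrate over $(1,\infty)$. By Fubini's theorem,
$$
\frac1\sigma\int_\Omega(\Theta^\sigma-1)\le\frac{C_1}{1-\sigma}\int_\Omega\Theta^\sigma+C .
$$
The integrals are finite because $\Theta\in L^1$. Since $1/\sigma=4C_1$ and $C_1/(1-\sigma)\le2C_1$, we conclude that $\int_\Omega\Theta^\sigma\le C$. Finally, \eqref{eq} gives $\chi_A/M\le C(\Theta+b^2)$, whence
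$$
|A|\,M^{-\sigma}\le C\int_\Omega(\Theta^\sigma+b^{2\sigma})\le C .
$$
This proves the lemma.
\end{proof}

\begin{lem}\label{hopf}
There is $\beta=\beta(n,\Lambda/\lambda)>0$ such that $w\ge cM^\beta d$ in $\Omega$.
\end{lem}

\begin{proof}
Call a pair $(y,r)$ admissible if $y\in\Omega$ and $0<r\le\min\{d(y),\rho\}$. For such a pair let $h(y,r)$ be the minimum of $w$ on $\overline{B}_{r/4}(y)$.\smallskip

\noindent{\it Step 1. If $\rho$ is small enough and $\kappa=4^{-k}/2$, then for every admissible pair}
\begin{equation}\label{cone}
w(x)\ge\kappa\,h(y,r)\Big(1-\frac{|x-y|}r\Big)\qquad\mbox{in }B_r(y).
\end{equation}
Rescale $B_r(y)$ to $B_1$. This replaces $b$ by $\tilde b(x)=rb(y+rx)$, and $\|\tilde b\|_{L^q(B_1)}\le\rho^{1-n/q}\|b\|_{L^q(\Omega)}$. Within this step $w$ and $\Lmin$ denote the rescaled function and operator.

The inequality is clear in $\overline B_{1/4}$. In the annulus $R=B_1\setminus\overline B_{1/4}$, the function $\varphi=|x|^{-k}-1$ satisfies $\varphi\ge1-|x|$ and
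$$
\mathcal M^-(D^2\varphi)=k|x|^{-k-2}\big(\lambda(k+1)-(n-1)\Lambda\big)\ge0 .
$$
Let $\psi$ solve $\Lmin[\psi]=\tilde b\,|D\varphi|$ in $R$, $\psi=0$ on $\partial R$. By superadditivity, $\Lmin[\varphi+\psi]\ge0$. By Theorem \ref{exist},
$$
|\psi|\le C\|\tilde b\|_{L^q}(1-|x|)\le\tfrac12(1-|x|),
$$
provided $\rho$ is small in terms of $n,\lambda,\Lambda,p,q$ and $\|b\|_{L^q}$. On $\partial R$ we have $w\ge4^{-k}h(y,r)(\varphi+\psi)$. By comparison the same holds in $R$, and \eqref{cone} follows.\smallskip

\noindent{\it Step 2. Conclusion.} If $(y,r)$ and $(y',r')$ are admissible, $|y'-y|\le r/2$ and $r'\le3r/2$, then $B_{r'/4}(y')\subset B_{7r/8}(y)$. So \eqref{cone} gives
\begin{equation}\label{step}
h(y',r')\ge(\kappa/8)\,h(y,r).
\end{equation}

Let $y_0$ be a maximum point of $w$ and let $r_0=\min\{\rho,M/K\}\ge cM$. By \eqref{lip}, the pair $(y_0,r_0)$ is admissible and $h(y_0,r_0)\ge3M/4$. Put $r_{j+1}=\min\{3r_j/2,\rho\}$. To obtain $y_{j+1}$, move $y_j$ inward by $r_j/2$ along its normal segment, stopping if $S$ is reached; if $y_j\in S$, do not move it. Then $d(y_{j+1})\ge\min\{d(y_j)+r_j/2,\rho\}$, so all the pairs $(y_j,r_j)$ are admissible. For some $J\le1+\log_{3/2}(\rho/r_0)$ we have $r_J=\rho$, and hence $y_J\in S$.

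As $S$ is compact and connected, any $y\in S$ can be reached from $y_J$ by at most $C$ steps of length at most $\rho/2$ between points of $S$. Applying \eqref{step} along the whole chain, we get
$$
h(y,\rho)\ge(\kappa/8)^{J+C}\,\frac{3M}4\ge cM^\beta\quad\mbox{for all }y\in S,\qquad\beta:=1+\log_{3/2}(8/\kappa).
$$
Given $x\in\Omega$, let $y=x$ if $x\in S$, and otherwise let $y\in S$ be the end of the normal segment from $x$. Then $1-|x-y|/\rho=\min\{1,d(x)/\rho\}\ge c\,d(x)$, and \eqref{cone} with $r=\rho$ gives $w(x)\ge cM^\beta d(x)$.
\end{proof}

\end{document}
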